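# Synchronization of Chaotic Maps by Arbitrarily Weak Common Noise

Claude

*Autonomous unpublished manuscript*

**Abstract**

Zero-mean common noise is known to synchronize chaotic maps with large convergence regions, once it is strong enough. We prove that neither a large convergence region nor strong noise is needed if the noise distribution is suitably chosen. Independent *symmetric* noise with a smooth density and *arbitrarily small* amplitude synchronizes the fully chaotic logistic map, and a class of maps with arbitrarily thin convergence regions. Symmetric noise of finite amplitude synchronizes every chaotic logistic map. For almost every chaotic logistic map, arbitrarily weak zero-mean noise makes the Lyapunov exponent negative, and it synchronizes the map if the map is mixing. In each case synchronization occurs with probability one, from every pair of initial states, at any prescribed exponential rate.

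PACS numbers: 05.45.Xt, 05.40.-a

Running title: Synchronization by Weak Noise

---

Whether a shared random force can bring two uncoupled chaotic systems together has been debated since Maritan and Banavar [1] reported such an effect for the logistic map and the Lorenz system. Pikovsky [2] objected that their noisy logistic map has a positive Lyapunov exponent. Herzel and Freund [3] and Malescio [4] traced the observed coalescence to a bias in the noise, which suggested that unbiased noise cannot synchronize.

Lai and Zhou [5] answered with a numerical counterexample, the map

$$f(x)=\tanh(20x)-B\tanh(2x).\tag{1}$$

At $B=1.5$ they found synchronization by symmetric uniform noise of variance above $0.24$. Their explanation was that strong noise pushes the state into a large convergence region, where $|f'|<1$. Toral *et al.* [6] and Zhou and Kurths [7] developed this picture for other maps and for flows.

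Rigorous results have come from the study of noise-induced order [8]. Computer-aided proofs show that the Lyapunov exponent changes sign at a finite noise level for the Belousov–Zhabotinsky map [9] and for other families [10,11]. Nisoli [12] gave a general criterion, which requires the spatial mean of $\ln|f'|$ to be negative. For the maps $1-2|x|^\alpha$ it needs $\alpha>2.678$, and so excludes the logistic map. In all these results the noise has a fixed shape and has to exceed a threshold.

In this letter we prove that the threshold and the large convergence region can both be removed by choosing the shape of the noise. A single quadratic critical point supplies all the contraction. Theorem 1 gives synchronization by arbitrarily weak symmetric noise, Theorem 2 treats symmetric noise across whole families of maps, and Theorem 3 treats arbitrarily weak zero-mean noise at typical chaotic parameters.

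The driven systems are

$$x_{n+1}=f(x_n)+\xi_n,\qquad y_{n+1}=f(y_n)+\xi_n .\tag{2}$$

The $\xi_n$ are independent with a common law $\nu$. They do not depend on the state and are never rejected or redrawn. The map $f:\mathbb R\to\mathbb R$ is bounded and has a Lipschitz constant $L\ge2$. Our examples are the map (1), the sine map $K\sin x$, and the logistic map $f_r(x)=rx(1-x)$, extended from $[0,1]$ with period one. This extension is even, so it describes both periodic and reflecting boundary conditions.

We say that $\nu$ *synchronizes $f$ at rate $\Lambda$* if, for every $x_0,y_0$, almost surely

$$\lambda:=\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\ln|f'(x_t)|\le-\Lambda,\qquad \limsup_{n\to\infty}\frac1n\ln|x_n-y_n|\le-\Lambda .\tag{3}$$

Let $\Gamma$ be a nonempty closed discrete set of critical points, let $d(x)$ be the distance from $x$ to $\Gamma$, and suppose that

$$|f'(x)|\le2\kappa\,d(x)\quad\text{for almost every }x.\tag{4}$$

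For large $\kappa$ this holds for any finite set of critical points near which $f$ is $C^2$. It implies $|f(x)-f(c)|\le\kappa(x-c)^2$ for $c\in\Gamma$. We define the *depth* of $x$ by

$$h(x)=\max\{0,-\ln(\kappa d(x))\}\in[0,\infty].$$

In each case we first construct a compactly supported law $\nu_0$ with atoms. We then smooth it with an even $C^\infty$ density $\varphi_\eta$ whose support is $[-\eta,\eta]$, $\eta<1$. Let $X$ be a compact interval containing $f(\mathbb R)+\operatorname{supp}\nu_0+[-1,1]$. Every orbit stays in $X$ after one step, so only initial points in $X$ matter. We write $E_x$ for expectation with $x_0=x$, $\delta_s$ for the unit mass at $s$, and $U_W$ for the uniform law on $[-W,W]$.

A large mean depth is enough for synchronization. The passage from local to global contraction below is a standard argument (see Newman [13]).

**Lemma 1.** *Let $\Lambda>0$, and suppose that under $\nu_0$:*

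*(H1) for some $N$ and all $x\in X$, $\ \sum_{t=1}^N E_xh(x_t)\ge N(\Lambda+3+\ln L)$.*

*Then for all small $\eta$ the law $\nu=\nu_0*\varphi_\eta$ gives $\lambda\le-\Lambda$ almost surely, from every initial point. It synchronizes $f$ at rate $\Lambda$ if in addition:*

*(H2) for every $x_0,y_0$, some finite sequence of noise values in $\operatorname{supp}\nu_0$ gives $x_n=y_n$.*

*Proof.* For $\rho>0$ put $G_\rho(x)=\min\{L,\,2\kappa(d(x)+\rho)\}$. This function is continuous and positive, and by (4)

$$|f(x)-f(y)|\le G_\rho(x)|x-y|\quad\text{when }|x-y|\le\rho.\tag{5}$$

As $\rho\downarrow0$, $\ln G_\rho$ decreases to a limit that is at most $\ln L-h$. Hence the continuous functions

$$\Phi_\rho(x)=E_x\sum_{t=1}^N\ln G_\rho(x_t)$$

decrease to a limit that is at most $-N(\Lambda+3)$. By compactness we can fix $\rho$ with $\Phi_\rho<-N(\Lambda+2)$ on all of $X$. The sum is uniformly continuous in $(x_0,\xi_0,\dots,\xi_{N-1})$. For small $\eta$ we therefore have $\Phi_\rho\le-N(\Lambda+1)$ under $\nu$, which we use from now on.

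Let $S_n=\sum_{t<n}\ln G_\rho(x_t)$. The sums over successive blocks of $N$ steps are bounded and have conditional means at most $-N(\Lambda+1)$. By Azuma's inequality, the probability that $S_n>-\Lambda n$ decays exponentially in $n$, uniformly in $x_0$. The Borel–Cantelli lemma and (5) give $\lambda\le-\Lambda$.

The same bound gives an $M\ge0$, independent of $x_0$, such that with probability at least $1/2$ we have $S_n\le M-\Lambda n$ for all $n$. On this event, if $|x_0-y_0|<\rho e^{-M}$, induction with (5) gives

$$|x_n-y_n|\le e^{S_n}|x_0-y_0|\le\rho e^{-\Lambda n}.$$

The support of $\nu$ contains that of $\nu_0$. By (H2), every pair therefore reaches the open set $|x-y|<\rho e^{-M}$ with positive probability. This probability is lower semicontinuous in the pair, so it is at least some $p_0>0$ on $X\times X$.

Let $\mathcal E$ be the event in the second inequality of (3). It has probability at least $p_0/2$ from every pair. By the Markov property, $P(\mathcal E\mid\xi_0,\dots,\xi_{n-1})\ge p_0/2$ for all $n$. These conditional probabilities converge almost surely to the indicator of $\mathcal E$, so $P(\mathcal E)=1$. ∎

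A large mean depth arises in the following way. Passing near a critical point squares the distance to the orbit of that point. If the noise then brings that orbit exactly back to $\Gamma$, the depth doubles. When this happens more than half of the time, the mean depth grows exponentially, while the logarithmic expansion grows at most linearly. This balance between doubling and probability $1/2$ is taken from the work on critical intermittency [14,15].

**Lemma 2.** *Condition (H1) holds for every $\Lambda$ if:*

*(H3) from every $x_0$, some finite sequence of noise values in $\operatorname{supp}\nu_0$ leads into $\Gamma$;*

*(H4) there are $T$ and $q>1/2$ such that, from every $c\in\Gamma$, the orbit returns to $\Gamma$ within $T$ steps with probability at least $q$.*

*Proof.* Put $b=T\ln L$, and suppose $h(x_0)>b+1$. Drive $x_0$ and the nearest point $c\in\Gamma$ with the same noise, and let $\tau\ge1$ be the first return time of the orbit of $c$. If $\tau\le T$, then $d(x_\tau)\le L^{T-1}\kappa\,d(x_0)^2$, so

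$$h(x_\tau)-b\ge2\,(h(x_0)-b).$$

By the strong Markov property, the depth reaches $2^k$ within $kT$ steps with probability at least $q^k$.

By (H3) and compactness, there are $N_0$ and $p_1>0$ such that every $x\in X$ reaches the open set $h>b+1$ within $N_0$ steps with probability at least $p_1$. For $N=N_0+kT$, the sum in (H1) is then at least $p_1(2q)^k$. This grows exponentially in $k$, while $N$ grows linearly. ∎

Conditions (H2) and (H3) are easy to arrange. We call $f$ *mixing* if there is a nondegenerate compact interval $J=f(J)$ such that every nondegenerate interval contains a compact interval $I$ with $f^n(I)=J$ for all large $n$.

**Lemma 3.** *Conditions (H2) and (H3) hold in either of the following cases.*

*(a) The map is mixing, $\Gamma$ meets $J$, and $\operatorname{supp}\nu_0$ contains an interval around $0$.*

*(b) The map attains its maximum, and $\operatorname{supp}\nu_0\supset[-W,W]$ for a sufficiently large $W$ depending only on $f$ and $\Gamma$.*

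*Proof.* (a) Use noise sequences $(s,0,\dots,0)$. Choose intervals $I_2\subset I_1\subset\operatorname{supp}\nu_0$ such that, for large $n$,

$$f^n(f(y_0)+I_1)=J,\qquad f^n(f(x_0)+I_2)=J.$$

As $s$ runs through $I_2$, $x_{n+1}$ sweeps out $J$ while $y_{n+1}$ stays in $J$. So $x_{n+1}=y_{n+1}$ for some $s$, and $x_{n+1}\in\Gamma$ for some $s$.

(b) Let $x^*$ be a maximum point and put $\Delta=f(y_0)-f(x_0)$. The function $f(z+\Delta)-f(z)$ is nonpositive at $x^*$ and nonnegative at $x^*-\Delta$, so it has a zero $z$ between them. The value $\xi_0=z-f(x_0)$ gives $x_2=y_2$. For a fixed $c\in\Gamma$, the value $\xi_0=c-f(x_0)$ gives $x_1=c$. Both values are bounded independently of $x_0,y_0$. ∎

Our first result concerns weak symmetric noise.

**Theorem 1.** *Let $f$ be even or odd, with $f(0)=0$. Let $c$ be a critical point near which $f$ is $C^2$, with $f^k(c)=0$ for some $k\ge1$. Let $\varepsilon,\Lambda>0$.*

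*(a) If $f$ is mixing and $c\in J$, then some even $C^\infty$ density supported in $[-\varepsilon,\varepsilon]$ synchronizes $f$ at rate $\Lambda$.*

*(b) If $f$ attains its maximum, then some even, compactly supported $C^\infty$ density of variance less than $\varepsilon$ does so.*

*Proof.* Take $\Gamma=\{c,-c\}$. In case (a), mixing gives $u\in(0,\varepsilon/2)$ and $m$ with $f^m(u)=c$, and we put $W=\varepsilon/2$. In case (b), take $u=c$, $m=0$, and $W$ as in Lemma 3(b). By symmetry, $f^m(\pm u)\in\Gamma$ for *both* signs. Let

$$\nu_0=(1-\theta-\theta^2)\,\delta_0+\frac\theta2(\delta_u+\delta_{-u})+\theta^2U_W .\tag{6}$$

Lemma 3 gives (H2) and (H3).

Now start in $\Gamma$. If the first $k$ noise values vanish, the orbit arrives at $0$, and it waits there until the next nonzero value. If that value is $\pm u$ and the following $m$ values vanish, the orbit returns to $\Gamma$. This has probability

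$$\frac{(1-\theta-\theta^2)^{k+m}}{1+\theta},$$

which exceeds $1/2$ for small $\theta$. Fixing such a $\theta$ and then a large $T$ gives (H4), so Lemmas 2 and 1 apply. The variance of $\nu_0$ tends to zero with $\theta$. Smoothing preserves symmetry, enlarges the support by $\eta$, and adds at most $\eta^2$ to the variance. ∎

The fully chaotic logistic map satisfies (a). Its critical orbit is $1/2\mapsto1\mapsto0$, and it is mixing because it is conjugate to the full tent map on $J=[0,1]$. Its noise-free exponent is $\ln2$. The map at the centre of the debate in [1–4] is thus synchronized by symmetric noise of arbitrarily small amplitude.

The smooth maps $j\pi\sin x$, $j=2,3,\dots$, also satisfy (a), with $c=\pi/2$ and $J=[-j\pi,j\pi]$. They have negative Schwarzian derivative, and all critical orbits land on the repelling fixed point $0$. Such maps are chaotic, and every interval has an iterate containing a critical point [16,17]. Two steps later the interval contains $0$. It then grows until it contains $\pi/2$ or $-\pi/2$, and after two more steps it covers $J$. The convergence region occupies a fraction $(2/\pi)\arcsin(1/j\pi)$ of the line, which tends to zero as $j\to\infty$.

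Part (b) applies within the family (1). Let $1\le B\le1.5$. Since $\cosh20x/\cosh2x$ is increasing for $x>0$, there is a unique positive critical point $c$, and it depends continuously on $B$. It is the global maximum, because $f(c)\ge f(0.08)>0.68$ while $f<0.5$ on $x<0$. At $B=1$ we have $f^2(c)>0$, and at $B=1.5$ we have $f^2(c)<1-1.5\tanh1.36<0$. So $f^2(c)=0$ at some intermediate $B$. That map has a horseshoe on $[0,f(c)]$, and symmetric noise of arbitrarily small variance synchronizes it.

We next drop the special condition on the critical orbit and allow a finite amplitude. Strong uniform noise does not help for the following maps, since the spatial mean of $\ln|f'|$ is $\ln r-1$ for the logistic map and $\ln(K/2)$ for the sine map. The noise we use has two main values $\pm a$, only one of which returns a given critical point to $\Gamma$. This is the borderline $q=1/2$, which Lemma 2 does not cover.

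**Theorem 2.** *Let $f=f_r$ with $2<r\le4$, or $f=K\sin x$ with $K\ge2$. For every $\Lambda>0$, some even, compactly supported $C^\infty$ density synchronizes $f$ at rate $\Lambda$.*

*Proof.* Theorem 1 covers $r=4$. In the other cases take

$$\Gamma=\tfrac12+\mathbb Z,\quad\kappa=r,\quad a=\tfrac12-\tfrac r4\qquad\text{or}\qquad\Gamma=\tfrac\pi2+\pi\mathbb Z,\quad\kappa=\tfrac K2,\quad a=\tfrac\pi2-K .$$

Then (4) holds, and for each $c\in\Gamma$ one of $f(c)\pm a$ lies in $\Gamma$. Let $\omega$ be the period of $f$, and work modulo $\omega$. Consider first the noise $\nu_1=(\delta_a+\delta_{-a})/2$, with $x_0$ uniformly distributed. We claim that, for some $h_0>0$,

$$h(x_n)\ge h_0\quad\text{infinitely often, almost surely.}\tag{7}$$

Every $x_n$ has a density. So it suffices to find $\rho<1/\kappa$ such that almost every orbit enters the set $d\le\rho$ at least once.

For the logistic map, $f=r/4-rd^2$. The uniform density restricted to $d>\rho$ is carried by $f$ to a density $\psi$ with $\psi(r/4-rs^2)=1/(rs)$ for $\rho<s\le1/2$, and $\psi=0$ elsewhere. Since $2a\notin\mathbb Z$, we can choose $\rho<1/r<\rho'$ with

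$$r(\rho'^2-\rho^2)<\operatorname{dist}(2a,\mathbb Z),\qquad \gamma:=\frac12\Big(\frac1{r\rho}+\frac1{r\rho'}\Big)<1 .$$

Indeed, first take $\rho'$ close to $1/r$, and then $\rho$ closer still. The arc on which $\psi>1/(r\rho')$ is too short to contain both $y-a$ and $y+a$. Hence $[\psi(y-a)+\psi(y+a)]/2\le\gamma$ for all $y$. By induction, the orbits that avoid $d\le\rho$ for $n$ steps have density at most $\gamma^n$, which proves (7).

For the sine map, choose $\rho_0<\rho<2/K$ with $K\sin\rho_0>1$. This is possible because $K\sin(2/K)\ge2\sin1$. Fix a noise sequence, and let $x$ belong to the set $S$ of points whose orbits never enter $d\le\rho$. Iterate a small interval $I\ni x$ until it first meets $d\le\rho_0$. Until then its length grows geometrically, and $\ln|f'|$ is Lipschitz on its images. So this time is finite, and the distortion is bounded independently of $I$. The final image has length at most $2K$ and contains an interval of length $\rho-\rho_0$ on which $d\le\rho$. A fixed fraction of $I$ therefore lies outside $S$. By the Lebesgue density theorem $S$ is null, which again proves (7).

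At each step one of the two signs gives $h(x_{n+1})\ge2h(x_n)$. Thus $H(n)=Eh(x_n)$ is nondecreasing. If it were bounded, $h(x_n)$ would be an $L^1$-bounded submartingale and would converge almost surely to a finite limit. But by (7) and the conditional Borel–Cantelli lemma, it jumps up by at least $h_0$ infinitely often. Hence $H(n)\to\infty$.

Now let $\nu_0=(1-\theta)\nu_1+\theta U_{\omega/2}$. A noise value drawn from the second component makes the state uniformly distributed. Conditioning on the last such value gives, for every $x$,

$$E_xh(x_t)\ge\sum_{n=0}^{t-1}\theta(1-\theta)^nH(n).$$

Choose $n_0$ with $H(n_0)\ge4(\Lambda+3+\ln L)$, then $\theta$ with $(1-\theta)^{n_0}\ge3/4$, and then $t_0$ with $(1-\theta)^{t_0}\le1/4$. For $t\ge t_0$ the right side is at least $H(n_0)/2$, so (H1) holds with $N=2t_0$. Condition (H2) follows as in Lemma 3(b), with the noise value reduced modulo $\omega$. Lemma 1 completes the proof. ∎

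If we ask for zero mean in place of symmetry, the noise can again be arbitrarily weak, now for typical chaotic maps. For the logistic map put

$$c=\tfrac12,\qquad c_n=f^n(c),\qquad D_n=(f^{n-1})'(c_1).$$

The parameter $r$ is called Collet–Eckmann if $\liminf n^{-1}\ln|D_n|>0$. We use three known facts.

* Almost every $r\in(2,4)$ without an attracting cycle is Collet–Eckmann (Avila and Moreira [18]).
* If $\sum_{n\ge1}1/|D_n|$ converges, then $\sum_{n\ge1}1/D_n\ne0$ (Levin [19]).
* A Collet–Eckmann logistic map has no attracting or neutral cycle and no wandering interval. Hence every nondegenerate interval has an iterate with $c$ in its interior. If the map is not renormalizable (single-band chaos), it is mixing, with $J=[c_2,c_1]$ [16].

**Theorem 3.** *Let $r\in(2,4)$ be Collet–Eckmann, let $\varepsilon,\Lambda>0$, and let $k\ge1$. There is a $C^\infty$ density supported in $[-\varepsilon,\varepsilon]$, with vanishing moments of orders $1,3,\dots,2k-1$, for which $\lambda\le-\Lambda$ almost surely from every initial point. If $f_r$ is mixing, this density synchronizes it at rate $\Lambda$.*

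For small $\alpha>0$, $f_r$ maps $[\alpha,1-\alpha]$ into its interior. Weak noise cannot drive an orbit out of this interval, so the boundary condition plays no part in the effect.

*Proof.* Write $c_n(a)=(f+a)^n(c)$. We first show that there are shifts $a$ and periods $p$ with

$$c_p(a)=c\quad\text{and}\quad p|a|\ \text{arbitrarily small.}\tag{8}$$

The estimate uses the distortion sums familiar from Tsujii's work [20]; see also [21] for periodic windows near chaotic parameters. Put $d_n=|c_n-c|>0$ and

$$R=\sum_{n\ge1}\frac1{|D_n|},\qquad Q=\sum_{n\ge1}\frac1{D_n}\ne0,\qquad V_n=\sum_{i=1}^{n-1}\frac{|D_i|}{2d_i},\qquad a_n=\frac{|Q|}{16R^2V_n}.$$

Since $V_n\ge|D_{n-1}|$ grows exponentially, $na_n\to0$.

For small $a$, the differences $\Delta_i=c_i(a)-c_i$ satisfy $\Delta_1=a$ and $\Delta_{i+1}=f'(c_i)\Delta_i-r\Delta_i^2+a$. With $w_i=\Delta_i/D_i$ and $|f'(c_i)|=2rd_i$, this gives

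$$\Big|w_j-a\sum_{i=1}^j\frac1{D_i}\Big|\le\sum_{i=1}^{j-1}w_i^2\,\frac{|D_i|}{2d_i}.$$

Let $n$ be large and $|a|\le a_n$. Induction on $j\le n$ shows that $|w_j|\le2R|a|$ and that the right side is at most $4R^2a^2V_n\le|Qa|/4$. Hence $|w_n-Qa|\le|Qa|/2$. By continuity,

$$\{c_n(a):|a|\le a_n\}\supset[c_n-\beta s_n,\ c_n+\beta s_n],\qquad s_n=\frac{|D_n|}{V_n},\quad\beta=\frac{Q^2}{32R^2}.\tag{9}$$

If $\beta s_n\ge d_n$ for infinitely many $n$, then (8) follows with $p=n$.

Otherwise the increments

$$\ln V_{n+1}-\ln V_n=\ln\Big(1+\frac{s_n}{2d_n}\Big)$$

are bounded. Suppose that $s_n\to0$. For each $\sigma>0$, the increments at times with $d_n\ge\sigma$ then tend to zero. The upper frequency of the remaining times tends to zero with $\sigma$, because $c$ is not periodic. So $n^{-1}\ln V_n\to0$, contrary to the exponential growth of $V_n$.

Thus $s_n$ does not tend to zero, and along a subsequence the intervals in (9) contain a fixed nondegenerate interval $I$. There are $m$ and $z_\pm\in I$ with $f^m(z_-)<c<f^m(z_+)$. Write $z_\pm=c_n(a_\pm)$ with $|a_\pm|\le a_n$. For large $n$ in the subsequence,

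$$c_{n+m}(a_-)<c<c_{n+m}(a_+).$$

The intermediate value theorem gives (8) with $p=n+m$.

Now put $W=\varepsilon/2$ and $\theta=1/(4p)$, and let

$$\nu_0=(1-\theta)\,\delta_a+\theta\,[1+g(s/W)]\,U_W(ds),\tag{10}$$

where $g$ is an odd polynomial of degree at most $2k-1$. The required moments vanish when

$$\frac12\int_{-1}^1t^jg(t)\,dt=-\frac{1-\theta}{\theta}\Big(\frac aW\Big)^j,\qquad j=1,3,\dots,2k-1 .$$

The matrix of this linear system is the Gram matrix of the odd monomials, so it is invertible. For $|a|\le W$ the solution satisfies $|g|\le C_k\,p|a|/W$ on $[-1,1]$, with $C_k$ depending only on $k$. By (8) we can make $|g|<1$. Then $\nu_0$ is a probability law with support $[-W,W]$.

Take $\Gamma=\{c\}$. The orbit of $c$ returns in $p$ steps with probability at least $(1-\theta)^p\ge3/4$, which is (H4). Preimages of $c$ are dense, which gives (H3). In the mixing case Lemma 3(a) gives (H2). Lemmas 2 and 1 now apply, and smoothing with an even density keeps the stated moments equal to zero. ∎

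The same idea gives an explicit figure for the map (1) at $B=1.5$. The signs of $f'$ show that $0.08<c<0.081$, so

$$0.683<f(0.08)\le f(c)\le\tanh1.62-1.5\tanh0.16<0.687 .$$

The map is decreasing on $|x|>c$. Evaluating it at successive endpoints gives the following enclosures of $c_n(a)=(f+a)^n(c)$, which can be checked with a table of $\tanh$.

| $a$ | $c_2(a)$ | $c_3(a)$ | $c_4(a)$ | $c_5(a)$ |
|---|---|---|---|---|
| $0$ | $[-0.320,-0.316]$ | $[-0.161,-0.152]$ | $[-0.56,-0.52]$ | $[0.16,0.22]$ |
| $-0.1$ | $[-0.339,-0.334]$ | $[-0.225,-0.214]$ | $[-0.50,-0.46]$ | $[-0.02,0.05]$ |

Hence $c_5(a)=c$ for some $a\in(-0.1,0)$. The law $\frac78\delta_a+\frac18\delta_{-7a}$ has mean zero and variance $7a^2<0.07$. It satisfies (H4) with $\Gamma=\{c\}$, since $(7/8)^5>1/2$. These properties persist when a sufficiently small multiple of $U_W$ is mixed in, and Lemma 3(b) then applies. So smooth zero-mean noise, though not symmetric, synchronizes this map at any prescribed rate with variance below $0.07$. The threshold found in [5] for uniform noise was $0.24$.

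The mechanism used here is closest to critical intermittency. Abbasi, Gharaei and Homburg [14] and Homburg *et al.* [15] studied random compositions of maps, some of which share a superstable fixed point. For a quadratic critical point, the absolutely continuous stationary measure is infinite exactly when those maps have total probability at least $1/2$ [15]. In that setting the remaining maps send the critical point to a common repelling fixed point, where the contraction is undone. In our setting the returns are produced by additive zero-mean noise acting on one chaotic map, and the contraction is kept. The kicks in (6) also resemble the targeting of chaotic orbits [22], but they use no knowledge of the state.

Our results are consistent with stochastic stability. Shen [23] proved that, for logistic maps with $\sum1/|D_n|<\infty$, the stationary density converges to the noise-free one as the amplitude $\varepsilon\to0$. His theorem assumes $\nu(E)\le A(|E|/2\varepsilon)^{1/A}$ for all Borel sets $E$, with $A$ fixed. The smoothed laws (6) and (10) have peaks far narrower than their support and fall outside this assumption. They are tailored to the map, and we claim nothing about weak uniform or Gaussian noise, or about the length of the transient before synchronization.

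To summarize, synchronization by unbiased common noise requires neither a large convergence region nor a minimum noise level. It is enough that the noise can steer orbits together and to a quadratic critical point, and that it returns this point to itself with probability above one half. Symmetric noise of arbitrarily small amplitude achieves this for the fully chaotic logistic map, and zero-mean noise of arbitrarily small amplitude achieves it for almost every logistic map in single-band chaos. It remains open whether arbitrarily weak noise that is exactly symmetric can synchronize a typical chaotic logistic map.
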